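# Block Jacobi matrices and failure of the Glazman–Povzner–Wienholtz theorem for polyharmonic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Schrödinger operator that is bounded below is essentially selfadjoint, in $\mathbb R^N$ and on every complete Riemannian manifold. We show that this theorem fails for $(-\Delta)^m+V$ for all $m\ge2$ and $N\ge 1$, and we find the exact borderline. For a nondecreasing function $Q\ge1$, semiboundedness implies essential selfadjointness for all potentials $V\ge -Q(|x|)$ in $\mathbb R^N$ if and only if $\int^\infty Q^{-(m-1)/2m}dr=\infty$.

We also construct a complete manifold and a smooth $V\ge0$ on it such that $(-\Delta)^m+V$ is not essentially selfadjoint for any $m\ge2$. Both constructions rest on the correspondence between operators with point interactions and block Jacobi matrices.

**Contents**

1. Introduction
2. A class of nonnegative nonselfadjoint block Jacobi matrices
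3. Realization of Jacobi blocks by smooth potentials
4. Selfadjointness conditions for semibounded operators in $\mathbb R^N$
5. Semibounded operators in $\mathbb R^N$ with nontrivial deficiency indices
6. Nonnegative potentials on complete manifolds
7. Comparison with known results

A. Appendix

## 1. Introduction

We are concerned with the polyharmonic operator
$$\mathbf H_V=(-\Delta)^m+V \tag{1.1}$$
in $L^2(M)$. Here $M$ is $\mathbb R^N$ or a complete Riemannian manifold, and $V\in L^\infty_{\rm loc}(M)$ is real. The symbol $\mathbf H_V$ stands for the minimal operator, that is, the closure of (1.1) from $C_0^\infty(M)$. It is symmetric and has equal deficiency indices.

For $m=1$ there is a classical test of selfadjointness that puts no pointwise restriction on $V$. It was conjectured by Glazman and proved by Povzner and Wienholtz.

**Theorem 1.1** ([22], [24]; see also [14]). *If $V$ is continuous and the minimal operator $-\Delta+V$ in $L^2(\mathbb R^N)$ is bounded below, then it is selfadjoint.*

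The one-dimensional case goes back to Hartman [15]. The theorem remains true on complete manifolds (see [2]), for point interactions [1], and on graphs [19].

For $m\ge2$ the selfadjointness conditions known to us bound the potential from below or restrict the geometry. In $\mathbb R^N$ it suffices that
$$V(x)\ge -C(1+|x|)^{2m/(2m-1)}, \tag{1.2}$$
see Hinton [16] for $N=1$ and Brusentsev and Rofe-Beketov [4]. Semibounded elliptic operators of higher order were studied by Brusentsev [3]. On a complete manifold all powers of $-\Delta$ are essentially selfadjoint (Cordes [10], Chernoff [9]). For $\Delta^2+V$, the results of Milatovic [20] and of Milatovic and Saratchandran [21] assume curvature bounds. This leaves two questions, which to our knowledge have not been answered.

**A.** Does Theorem 1.1 hold for $(-\Delta)^m+V$ in $\mathbb R^N$?

**B.** Is $(-\Delta)^m+V$ selfadjoint on every complete manifold, at least for smooth $V\ge0$?

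Our approach comes from the theory of point interactions. Kostenko and Malamud [18] and Carlone, Malamud and Posilicano [6] attached Jacobi matrices to Schrödinger and Dirac operators with $\delta$-interactions, preserving the deficiency indices. Budyka and Malamud [5] used this correspondence for block matrices in both directions. In particular, the matrix attached to the free Dirac operator and a partition with steps $d_n$ has maximal indices exactly when
$$\sum_n d_n<\infty \tag{1.3}$$
(see [5, Corollary 6.2]). Such a matrix inherits the lack of selfadjointness of an operator on a finite interval.

We also use the correspondence in both directions. A comb of $\delta$-interactions for the operator of order $2m$ first produces the blocks of a nonnegative Jacobi matrix. We then prescribe a Jacobi matrix with these blocks and with steps satisfying (1.3), and we realize it exactly by a smooth potential. A cell of length $h_n$ corresponds to the step $d_n=h_n^m$. For $m\ge2$ the cells can therefore fill a half-line while (1.3) holds.

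Both questions have a negative answer. For Question A the answer is sharp. Let $Q:[0,\infty)\to[1,\infty)$ be nondecreasing. We prove (Corollary 5.3) that *every semibounded $\mathbf H_V$ in $\mathbb R^N$ with $V\ge -Q(|x|)$ is selfadjoint if and only if*
$$\int_0^\infty Q(r)^{-\frac{m-1}{2m}}\,dr=\infty. \tag{1.4}$$
When (1.4) fails, the counterexample is smooth, radial, and satisfies $|V|\le Q(|x|)$ (Theorem 5.2). For Question B we construct (Theorem 6.1) *a complete metric on $\mathbb R^N$, $N\ge2$, and a smooth $V\ge0$ such that $\mathbf H_V\ne\mathbf H_V^*$ for all $m\ge2$.*

Sections 2 and 3 deal with Jacobi matrices and their realization. Section 4 contains the sufficiency of (1.4). It is obtained by the classical cut-off method, and we claim no novelty for it. The counterexamples are built in Sections 5 and 6 and compared with earlier work in Section 7. Standard localization estimates are collected in the Appendix.

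**Notations.** We write $\mathfrak a[y]=\mathfrak a(y,y)$ for a Hermitian form and identify matrices with their forms. "Semibounded" means bounded below, and "radial" means $O(N)$-invariant. By $\nabla^ju$ we denote the tensor of all partial derivatives of order $j$. In $\mathbb R^N$ we put $\mathfrak h[u]=\|\nabla^mu\|^2+\int V|u|^2$. From now on $m\ge2$.

# Part I. Block Jacobi matrices and forms with point interactions

## 2. A class of nonnegative nonselfadjoint block Jacobi matrices

Let $0\ne e\in\mathbb R^p$, and let $\Theta=(\Theta_{ij})_{i,j=0}^1$ be a real symmetric $2p\times2p$ matrix such that
$$\Theta\ge0,\qquad \ker\Theta=\mathbb C\,(e,e). \tag{2.1}$$
Given $d_n>0$, $n\ge0$, define on finitely supported sequences $Z_n\in\mathbb C^p$ the form
$$\mathfrak j[Z]=\sum_{n\ge0}d_n^{-1}\,\Theta[Z_n,Z_{n+1}]. \tag{2.2}$$
We consider it in the Hilbert space with the norm $(\sum d_n|Z_n|^2)^{1/2}$. In the variables $d_n^{1/2}Z_n$ it is the form of the block Jacobi matrix $\mathbf J$ with diagonal and off-diagonal entries
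$$\mathcal A_n=\frac{\Theta_{00}}{d_n^2}+\frac{\Theta_{11}}{d_{n-1}d_n},\qquad \mathcal B_n=\frac{\Theta_{01}}{d_n^{3/2}d_{n+1}^{1/2}}.$$
The second term of $\mathcal A_0$ is omitted.

**Proposition 2.1.** *Assume (2.1) and (1.3). Then:*

*(i) the constant sequence $\mathbf e=(e,e,\dots)$ has finite norm, and $\mathfrak j(\mathbf e,Z)=0$ for every finitely supported $Z$;*

*(ii) there are no finitely supported sequences $Z^{(k)}$ such that $\sup_k\mathfrak j[Z^{(k)}]<\infty$ and $\lim_k Z_n^{(k)}=e$ for all large $n$.*

*In particular, the minimal operator $\mathbf J\ge0$ is not selfadjoint.*

*Proof.* Statement (i) is immediate. The form $|\xi_1-\xi_0|^2$ vanishes on $\ker\Theta$, so it is bounded by $C\Theta[\xi_0,\xi_1]$. For finitely supported $Z$ this gives
$$|Z_n|^2\le\Big(\sum_{i\ge n}|Z_{i+1}-Z_i|\Big)^2\le C\,\mathfrak j[Z]\sum_{i\ge n}d_i .$$
Sequences as in (ii) would yield $|e|^2\le C'\sum_{i\ge n}d_i$ for all large $n$, which contradicts (1.3). Finally, $\mathbf e\in\ker\mathbf J^*$ by (i), and $\mathbf e\notin\operatorname{dom}\mathbf J$ by (ii). ∎

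## 3. Realization of Jacobi blocks by smooth potentials

### 3.1. Boundary matrices

For $y\in H^m(0,1)$ put $Y=(y,y',\dots,y^{(m-1)})$ and $\Gamma y=(Y(0),Y(1))\in\mathbb C^{2m}$. Thus $\ker\Gamma=H_0^m(0,1)$. Let $\mathcal F$ be the Banach space of bounded Hermitian forms on $H^m(0,1)$ that are real on pairs of real functions. Let $\mathcal F_+$ be the open subset of forms that are coercive on $H_0^m$.

For $\mathfrak a\in\mathcal F_+$ and $\xi\in\mathbb C^{2m}$ there is a unique function $P_{\mathfrak a}\xi$ that is $\mathfrak a$-orthogonal to $H_0^m$ and satisfies $\Gamma P_{\mathfrak a}\xi=\xi$. The *boundary matrix* $\Lambda(\mathfrak a)$ is the real symmetric matrix defined by $\Lambda(\mathfrak a)[\xi]=\mathfrak a[P_{\mathfrak a}\xi]$. For all $y\in H^m$,
$$\mathfrak a[y]\ge\Lambda(\mathfrak a)[\Gamma y],\qquad \mathfrak a(P_{\mathfrak a}\xi,y)=\Lambda(\mathfrak a)(\xi,\Gamma y). \tag{3.1}$$
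Both $P_{\mathfrak a}$ and $\Lambda(\mathfrak a)$ depend smoothly on $\mathfrak a$. The variation of $P_{\mathfrak a}\xi$ lies in $H_0^m$, so the derivative of $\Lambda$ in a direction $\dot{\mathfrak a}$ is
$$\dot\Lambda[\xi]=\dot{\mathfrak a}[P_{\mathfrak a}\xi]. \tag{3.2}$$

### 3.2. A comb of $\delta$-interactions

Put $\omega=2m\pi$ and $\varphi(t)=\cos\omega t$. The zeros of $\varphi$ in $[0,1]$ are $t_j=(2j-1)/4m$, $j=1,\dots,2m$. Also $\Gamma\varphi=(e,e)$ for some real $e\ne0$. We place $\delta$-interactions of strength $\alpha$ at these zeros:
$$\mathfrak a_*[y]=\int_0^1\big(|y^{(m)}|^2-\omega^{2m}|y|^2\big)dt+\alpha\sum_{j=1}^{2m}|y(t_j)|^2 .$$

**Lemma 3.1.** *There is $\alpha>0$ such that $\mathfrak a_*\in\mathcal F_+$ and the matrix $\Lambda_*=\Lambda(\mathfrak a_*)$ has the form*
$$\Lambda_*[\xi_0,\xi_1]=\Theta[\xi_0,\xi_1]+S[\xi_1]-S[\xi_0], \tag{3.3}$$
*where $S$ is real symmetric and $\Theta$ satisfies (2.1) with $p=m$.*

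*Proof.* (i) Put $c_i=(m-1-i)\,\omega^{2(m-2-i)}>0$ for $0\le i\le m-2$. Then
$$s^m-\omega^{2m}=m\omega^{2m-2}(s-\omega^2)+(s-\omega^2)^2\sum_{i=0}^{m-2}c_is^i. \tag{3.4}$$
Accordingly, define
$$\mathfrak b_\alpha[y]=m\omega^{2m-2}\!\int_0^1\!\big(|y'|^2-\omega^2|y|^2\big)dt+\sum_{i=0}^{m-2}c_i\!\int_0^1\!\big|(y''+\omega^2y)^{(i)}\big|^2dt+\alpha\sum_j|y(t_j)|^2 .$$
Expand the squares and integrate each mixed term by parts once. By (3.4),
$$\mathfrak a_*[y]=\mathfrak b_\alpha[y]+S[Y(1)]-S[Y(0)],\qquad S[Y]=-2\omega^2\sum_{i=0}^{m-2}c_i\operatorname{Re}\,y^{(i+1)}\overline{y^{(i)}} . \tag{3.5}$$
Since $\varphi''+\omega^2\varphi=0$ and $\varphi'(0)=\varphi'(1)=\varphi(t_j)=0$, we have $\mathfrak b_\alpha(\varphi,y)=0$ for all $y$ and all $\alpha$.

(ii) Suppose that $y(t_j)=0$ for all $j$. The points $t_j$ cut $[0,1]$ into inner intervals of length $\pi/\omega$ and two outer intervals of length $\pi/2\omega$. Wirtinger's inequality on each of them gives $\int|y'|^2\ge\omega^2\int|y|^2$. Hence $\mathfrak b_0[y]\ge0$. Equality forces $y''+\omega^2y=0$, and so $y\in\mathbb C\varphi$. This is the step that requires $m\ge2$.

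(iii) We claim that for some $\alpha,c>0$,
$$\mathfrak b_\alpha[y]\ge c\|y\|_{H^m}^2\quad\text{whenever } y\perp\varphi \text{ in } L^2. \tag{3.6}$$
Otherwise there are $\alpha_k\to\infty$ and $y_k\perp\varphi$ with $\|y_k\|_{H^m}=1$ and $\limsup\mathfrak b_{\alpha_k}[y_k]\le0$. We may assume that $y_k\to y$ weakly in $H^m$, hence in $C^{m-1}[0,1]$. By (3.5), the form $\mathfrak b_0[y]-\|y^{(m)}\|^2$ is continuous in $C^{m-1}[0,1]$. It follows that $y(t_j)=0$ for all $j$ and $\mathfrak b_0[y]\le0$. By (ii), $y=0$. But then $\|y_k^{(m)}\|\to1$ and $\liminf\mathfrak b_{\alpha_k}[y_k]\ge1$, a contradiction.

(iv) Write $y\in H_0^m$ as $y^\perp+s\varphi$ with $y^\perp\perp\varphi$. Then $s=-y^\perp(0)$, so $\|y\|_{H^m}\le C\|y^\perp\|_{H^m}$. Thus $\mathfrak b_\alpha\in\mathcal F_+$, and $\mathfrak a_*\in\mathcal F_+$ by (3.5). Formula (3.5) also gives (3.3) with $\Theta=\Lambda(\mathfrak b_\alpha)$. By (i) and (3.6), the form $\mathfrak b_\alpha$ is nonnegative with kernel $\mathbb C\varphi$. This proves (2.1). ∎

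We fix this $\alpha$. Let $v=(y_1,\dots,y_{2m})^\top$, where the real functions $y_i$ are the images of the standard basis under $P_{\mathfrak a_*}$. They form a basis of solutions of
$$(-1)^my^{(2m)}-\omega^{2m}y+\alpha\sum_j y(t_j)\delta(t-t_j)=0. \tag{3.7}$$
As in inverse spectral theory, the rank of the derivative (3.2) is governed by products of solutions. The $\delta$-interactions make these products independent.

**Lemma 3.2.** *If $X$ is a real symmetric matrix and $X[v(t)]=0$ on $(0,1)$, then $X=0$.*

*Proof.* Let $v_0,\dots,v_{2m}$ be the entire functions that coincide with $v$ on the consecutive components of $(0,1)\setminus\{t_j\}$. The components of each $v_j$ form a basis of solutions of
$$(-1)^my^{(2m)}=\omega^{2m}y. \tag{3.8}$$
By analyticity, $X[v_j(t)]=0$ for all real $t$.

Let $g$ solve (3.8) with $g^{(i)}(0)=0$ for $i<2m-1$ and $g^{(2m-1)}(0)=(-1)^{m+1}\alpha$. The jump condition at $t_j$ reads
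$$v_j(t)=v_{j-1}(t)+g(t-t_j)\,v(t_j).$$
Insert this into $X[v_j(t)]=0$ and use $X[v_{j-1}(t)]=X[v(t_j)]=0$. We obtain $g(t-t_j)\langle Xv(t_j),v_{j-1}(t)\rangle\equiv0$. Hence $Xv(t_j)=0$ for every $j$.

Consequently, for $w\in\operatorname{ran}X$ the solution $y=\langle v,w\rangle$ vanishes at all $t_j$. It therefore solves (3.8) on the whole interval, and $y=\sum a_z e^{\omega zt}$ with $z^{2m}=(-1)^m$. The $2m$ points $t_j$ are equally spaced with step $\pi/\omega$. Since $|z|=1$, the numbers $e^{\pi z}$ are distinct, except that $z=i$ and $z=-i$ give the same value. The Vandermonde determinant shows that $a_z=0$ for $z\ne\pm i$. So $y$ is a multiple of $\varphi$.

Thus $X=s\,ww^\top$, where $\langle v,w\rangle=\varphi$. Then $s\varphi^2\equiv0$, and $s=0$. ∎

### 3.3. Smooth potentials with a prescribed boundary matrix

**Theorem 3.3.** *There are $\delta,C_0>0$, depending only on $m$, with the following property. Let $p_0,\dots,p_{m-1}$ be real measurable functions with $|p_j|\le\delta$. Let $\Lambda$ be a real symmetric matrix with $\|\Lambda-\Lambda_*\|\le\delta$. Then there is a real $q\in C_0^\infty(0,1)$ with $|q|\le C_0$ such that the form*
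$$\mathfrak a[y]=\int_0^1\Big(|y^{(m)}|^2+\sum_{j<m}p_j|y^{(j)}|^2+q|y|^2\Big)dt \tag{3.9}$$
*belongs to $\mathcal F_+$ and satisfies $\Lambda(\mathfrak a)=\Lambda$ and $\|P_{\mathfrak a}\|\le C_0$.*

*Proof.* By Lemma 3.2, the map $\psi\mapsto\int\psi\,vv^\top dt$ sends the real functions in $C_0^\infty(0,1)$ onto the real symmetric matrices. Choose functions $\psi_l$ whose images form a basis, and put $\mathfrak q_s[y]=\sum_l s_l\int\psi_l|y|^2$. By (3.2), the map $(\mathfrak a',s)\mapsto\Lambda(\mathfrak a'+\mathfrak q_s)$ has an invertible derivative in $s$ at $(\mathfrak a_*,0)$.

The implicit function theorem gives $\varepsilon>0$ with the following property. If $\|\mathfrak a'-\mathfrak a_*\|\le\varepsilon$ and $\|\Lambda-\Lambda_*\|\le\varepsilon$, then $\Lambda(\mathfrak a'+\mathfrak q_s)=\Lambda$ for some $|s|\le1$. Moreover, $\mathfrak a'+\mathfrak q_s$ lies in a fixed neighbourhood of $\mathfrak a_*$ in $\mathcal F_+$ on which $P$ is bounded.

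The measure $-\omega^{2m}dt+\alpha\sum\delta_{t_j}$ on $[0,1]$ is a weak-$*$ limit of a sequence of real functions from $C_0^\infty(0,1)$. Products of two elements of the unit ball of $H^m$ form a precompact subset of $C[0,1]$. Hence the corresponding forms converge in $\mathcal F$. So we can fix a real $q_*\in C_0^\infty(0,1)$ for which $\int(|y^{(m)}|^2+q_*|y|^2)$ is within $\varepsilon/2$ of $\mathfrak a_*$.

For $\delta\le\varepsilon$ small enough, the form $\mathfrak a'$ given by (3.9) with $q=q_*$ is within $\varepsilon$ of $\mathfrak a_*$. It remains to put $q=q_*+\sum s_l\psi_l$. ∎

# Part II. Polyharmonic operators

## 4. Selfadjointness conditions for semibounded operators in $\mathbb R^N$

**Theorem 4.1.** *Let $\Omega_n=\{r_n<|x|<r_n+h_n\}$, $n\ge0$, where $r_0\ge1$, $0<h_n\le1$ and $r_n+h_n\le r_{n+1}$. Assume that*
$$V\ge-h_n^{-2m}\ \text{ on }\Omega_n,\qquad \sum_n h_n^m=\infty .$$
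*If $\mathbf H_V$ is semibounded, then it is selfadjoint.*

*Proof.* Choose $\lambda\ge0$ with $\mathbf H_V+\lambda\ge1$. It suffices to show that every $u\in\ker(\mathbf H_V^*+\lambda)$ vanishes. By elliptic regularity, $u\in H^{2m}_{\rm loc}$.

Let $\theta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Put
$$\Sigma_K=\sum_{n\le K}h_n^m,\qquad \chi_K(x)=\Sigma_K^{-1}\sum_{n\le K}h_n^m\,\theta\Big(\frac{|x|-r_n}{h_n}\Big).$$
Then $\chi_K\in C_0^\infty$ and $\chi_K\to1$ pointwise. For $1\le i\le m$ we have $|\nabla^i\chi_K|\le C\Sigma_K^{-1}h_n^{m-i}$ on the middle third of $\Omega_n$. Outside these middle thirds the derivatives vanish.

Test the equation with $\chi_K^2u$, and apply (A.1) and Lemma A.1. The powers of $h_n$ cancel, and we get
$$\|\chi_Ku\|^2\le\mathfrak h[\chi_Ku]+\lambda\|\chi_Ku\|^2=\int R(\chi_K,u)\,dx\le C\Sigma_K^{-2}\|u\|^2 .$$
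Letting $K\to\infty$ gives $u=0$. ∎

**Corollary 4.2.** *Let $Q\ge1$ be nondecreasing and satisfy (1.4). If $V\ge-Q(|x|)$ and $\mathbf H_V$ is semibounded, then $\mathbf H_V$ is selfadjoint.*

*Proof.* Put $r_0=1$, $h_n=Q(r_n+1)^{-1/2m}$ and $r_{n+1}=r_n+h_n$. Then $r_n\to\infty$, $V\ge-h_n^{-2m}$ on $\Omega_n$, and
$$\sum_n h_n^m\ge\int_1^\infty Q(r+1)^{-\frac{m-1}{2m}}dr=\infty .$$
Theorem 4.1 applies. ∎

## 5. Semibounded operators in $\mathbb R^N$ with nontrivial deficiency indices

### 5.1. Separation of variables

On functions $r^{-(N-1)/2}f(r)\mathcal Y$, where $\mathcal Y$ is a spherical harmonic of degree $l$, the operator $-\Delta$ acts on $f$ as
$$L_\nu=-\frac{d^2}{dr^2}+\frac{\nu^2-1/4}{r^2},\qquad \nu=l+\frac N2-1 .$$
Put $\nu_0=|N/2-1|$. For $N=1$ only $\nu=\nu_0$ occurs, for both even and odd functions.

**Lemma 5.1.** *There are real constants $\gamma_j$ and $C$, depending only on $m$ and $N$, such that for all $f\in C_0^\infty(0,\infty)$ and $\nu\ge\nu_0$,*
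$$(L_{\nu_0}^mf,f)=\int_0^\infty\Big(|f^{(m)}|^2+\sum_{j<m}\gamma_jr^{2j-2m}|f^{(j)}|^2\Big)dr, \tag{5.1}$$
$$(L_\nu^mf,f)\ge(L_{\nu_0}^mf,f)-C\|r^{-m}f\|^2. \tag{5.2}$$

*Proof.* Write $f(r)=r^{m-1/2}\int r^{i\tau}\tilde f(\tau)\,d\tau/\sqrt{2\pi}$. Then $\|r^{-m}f\|=\|\tilde f\|$. Since $L_\nu r^s=(\nu^2-(s-\frac12)^2)r^{s-2}$, we have
$$(L_\nu^mf,f)=\int\sigma_\nu|\tilde f|^2d\tau,\qquad \sigma_\nu(\tau)=\prod_{j=0}^{m-1}\big(\nu^2-(m-1-2j+i\tau)^2\big).$$
This symbol is a real polynomial in $\nu^2$ and $\tau^2$ with leading part $(\nu^2+\tau^2)^m$. Its derivative in $\nu^2$ is therefore positive outside a bounded set of pairs $(\nu,\tau)$. Hence $\sigma_\nu-\sigma_{\nu_0}\ge-C$, which is (5.2).

The symbol of $\int r^{2j-2m}|f^{(j)}|^2dr$ is a real monic polynomial of degree $j$ in $\tau^2$. Expanding $\sigma_{\nu_0}$ in these polynomials gives (5.1). ∎

### 5.2. Construction of the potential

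**Theorem 5.2.** *Let $m\ge2$ and $N\ge1$. Let $Q:[0,\infty)\to[1,\infty)$ be nondecreasing with*
$$\int_0^\infty Q(r)^{-\frac{m-1}{2m}}dr<\infty .$$
*Then there is a real radial $V\in C^\infty(\mathbb R^N)$ with $|V(x)|\le Q(|x|)$ such that $\mathbf H_V$ is semibounded but not selfadjoint.*

*Proof.* (i) *The partition.* Take $\delta$ and $C_0$ from Theorem 3.3, and put $h(r)=(C_0/Q(r))^{1/2m}$. This function is positive and nonincreasing, and $\int h^{m-1}dr<\infty$. For a small $\eta>0$ and a large $r_0\ge1$, both fixed in step (ii), define
$$h_0=h(r_0),\qquad r_{n+1}=r_n+h_n,\qquad h_{n+1}=\max\{h(r_{n+1}),(1-\eta)h_n\}.$$
Then $h_n\ge h(r_n)$, so $r_n\to\infty$. Also $1-\eta\le h_{n+1}/h_n\le1$. Whichever term gives the maximum,
$$h_{n+1}^m\le(1-\eta)^mh_n^m+\int_{r_n}^{r_{n+1}}h^{m-1}dr .$$
Summing over $n$ shows that the numbers $d_n=h_n^m$ satisfy (1.3).

(ii) *The potential.* For a function $f$ on $[r_0,\infty)$ put
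$$y_n(t)=h_n^{1/2-m}f(r_n+h_nt),\qquad F_n=\big(h_n^{\,j+1/2-m}f^{(j)}(r_n)\big)_{j=0}^{m-1},\qquad Z_n=d_n^{1/2}F_n .$$
Then $\Gamma y_n=(F_n,G_nF_{n+1})$, where $G_n=\operatorname{diag}\big((h_{n+1}/h_n)^{m-1/2-j}\big)_{j=0}^{m-1}$. With $\Theta$ and $S$ from Lemma 3.1, define real symmetric matrices $\Lambda_n$ by
$$\Lambda_n[\xi_0,G_n\xi_1]=\Theta\big[\xi_0,(d_{n+1}/d_n)^{1/2}\xi_1\big]+S[\xi_1]-S[\xi_0].$$
This definition is chosen so that
$$\Lambda_n[\Gamma y_n]=d_n^{-1}\Theta[Z_n,Z_{n+1}]+S[F_{n+1}]-S[F_n]. \tag{5.3}$$

The matrix $\Lambda_n$ depends continuously on $h_{n+1}/h_n$, and by (3.3) it equals $\Lambda_*$ when this ratio is $1$. Fix $\eta$ so small that $\|\Lambda_n-\Lambda_*\|\le\delta$ for all $n$. Fix $r_0$ so large that the functions
$$p_{j,n}(t)=\gamma_j\Big(\frac{h_n}{r_n+h_nt}\Big)^{2m-2j},\qquad j<m,$$
are bounded in modulus by $\delta$ on $[0,1]$. This is possible because $h_n\le h(0)$.

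Theorem 3.3 now yields potentials $q_n\in C_0^\infty(0,1)$ and forms $\mathfrak a_n$ of type (3.9) with $\Lambda(\mathfrak a_n)=\Lambda_n$. Put $V=0$ for $r\le r_0$, and
$$V(r)=h_n^{-2m}q_n\Big(\frac{r-r_n}{h_n}\Big),\qquad r_n\le r\le r_{n+1}.$$
Then $V$ is smooth. On the $n$-th cell, $|V|\le C_0h(r_n)^{-2m}=Q(r_n)\le Q(r)$.

(iii) *Semiboundedness.* Let $f\in C_0^\infty(r_0,\infty)$ and $\mathfrak t[f]=((L_{\nu_0}^m+V)f,f)$. By (5.1) and scaling, $\mathfrak t[f]=\sum_n\mathfrak a_n[y_n]$. Apply (3.1) and (5.3). The terms with $S$ telescope to zero, so
$$\mathfrak t[f]\ge\mathfrak j[Z]\ge0. \tag{5.4}$$
Expand $u\in C_0^\infty(\{|x|>r_0\})$ in spherical harmonics. By (5.2) and (5.4), $\mathfrak h[u]\ge-C\|u\|^2$. By Lemma A.2, $\mathbf H_V$ is semibounded.

(iv) *A square integrable solution.* Put $F_n^*=d_n^{-1/2}e$. Define $f_*$ on $[r_0,\infty)$ through its rescaled pieces
$$y_n^*=P_{\mathfrak a_n}(F_n^*,G_nF^*_{n+1}).$$
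The derivatives of order less than $m$ match at the points $r_n$. Hence $f_*\in H^m_{\rm loc}$, and its sequence $Z$ is $\mathbf e$. Since $\|P_{\mathfrak a_n}\|\le C_0$,
$$\|f_*\|^2=\sum_nd_n^2\,\|y_n^*\|^2_{L^2}\le C\sum_nd_n<\infty .$$
For every $f\in C_0^\infty(r_0,\infty)$, the second formula in (3.1) and the polarized identity (5.3) give $\mathfrak t(f_*,f)=\mathfrak j(\mathbf e,Z)=0$. Therefore $u_*=r^{-(N-1)/2}f_*$ is a smooth square integrable solution of $((-\Delta)^m+V)u_*=0$ in $\{|x|>r_0\}$.

(v) *Nonselfadjointness.* Suppose that $\mathbf H_V=\mathbf H_V^*$. Lemma A.3 gives $f_k\in C_0^\infty(r_0,\infty)$ with $\sup_k\mathfrak t[f_k]<\infty$ and $Z_n(f_k)\to e$ for all $n\ge2$. By (5.4), this contradicts Proposition 2.1(ii). ∎

Combining Theorem 5.2 with Corollary 4.2, we obtain the answer to Question A.

**Corollary 5.3.** *Let $m\ge2$, $N\ge1$, and let $Q\ge1$ be nondecreasing. The following statements are equivalent:*

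*(i) condition (1.4) holds;*

*(ii) every semibounded $\mathbf H_V$ with $V\in L^\infty_{\rm loc}$ and $V\ge-Q(|x|)$ is selfadjoint;*

*(iii) every semibounded $\mathbf H_V$ with smooth radial $V$ and $|V|\le Q(|x|)$ is selfadjoint.*

*For $Q(r)=(1+r)^\beta$, $\beta\ge0$, they hold if and only if $\beta\le 2m/(m-1)$.*

**Remark 5.4.** For $N=1$, inequality (5.4) says that $(-1)^my^{(2m)}+Vy$ is nonnegative on $C_0^\infty(r_0,\infty)$. By the splitting formula for deficiency indices [14], its index on this half-line exceeds $m$. Thus Hartman's theorem [15], that nonoscillation implies the limit point case, fails for two-term equations of every even order greater than two.

## 6. Nonnegative potentials on complete manifolds

Here the negative part of the potential is replaced by geometry. We again place interactions at the zeros of an oscillating solution, which is now an eigenfunction of the radial Laplacian near infinity.

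**Theorem 6.1.** *For every $N\ge2$ there are a smooth complete rotationally symmetric metric on $\mathbb R^N$ and a smooth radial $V\ge0$ such that $(-\Delta)^m+V$ is not essentially selfadjoint on $C_0^\infty$ for any $m\ge2$.*

*Proof.* (i) *One cell.* Fix an even function $\beta\in C_0^\infty(-\frac12,\frac12)$ with $\beta\ge0$ and $\int\beta=1$. Let $0<d\le1/4$. On $[-d/2,d/2]$ consider the density
$$\rho(t)=1+\mu d^{-2}\beta(t/d^2).$$
The lowest Dirichlet eigenvalue of $-y''=\lambda\rho y$ is continuous in $\mu$. It exceeds $1$ for $\mu=0$ and tends to $0$ as $\mu\to\infty$. Choose $\mu$ so that it equals $1$.

Let $w$ be the corresponding eigenfunction, normalized by $w'(\mp d/2)=\pm1$. It is even, positive inside the cell, and concave. Also $w(t)=\sin(d/2-|t|)$ for $|t|\ge d^2/2$. Hence $w\le d/2$ everywhere, and $w\ge d/4$ for $|t|\le d^2/2$. From $\int\rho w\,dt=2$ we obtain $3/d\le\mu\le8/d$, and therefore
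$$\int w^2\rho\,dt\le d,\qquad \int\sqrt\rho\,dt\ge c\sqrt d . \tag{6.1}$$

Let $z$ be the odd solution of $-z''=\rho z$ with $wz'-w'z=1$. Then $z(\pm d/2)=\pm1$. On $(0,d/2]$ it is positive and concave, so $|z(t)|\le|t|/w(0)\le4|t|/d$. It follows that
$$\int z^2\rho\,dt\le36d,\qquad |z'(\pm d/2)|\le z'(0)+\int_0^{d/2}\rho z\,dt\le C/d. \tag{6.2}$$

(ii) *The manifold.* Put $d_n=(n+2)^{-2}$, $s_0=0$, $s_{n+1}=s_n+d_n$ and $s_\infty=\lim s_n$. On $I_n=[s_n,s_{n+1}]$ let $\rho$, $w_n$, $z_n$ be the translates of the functions from (i) with $d=d_n$. Since $\rho=1$ near each $s_n$, it is smooth on $[0,s_\infty)$.

By (6.1) and $\sum\sqrt{d_n}=\infty$, the function $r(s)=1+\int_0^s\sqrt\rho$ maps $[0,s_\infty)$ onto $[1,\infty)$. Take the metric $dr^2+a(r)^2g_{S^{N-1}}$, where $a$ is smooth and positive on $(0,\infty)$, $a=r$ near $0$, and $a^{N-1}=\sqrt\rho$ for $r\ge1$. This metric is complete. On radial functions in $\{r>1\}$, the operator $-\Delta$ acts as
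$$L=-\rho^{-1}\frac{d^2}{ds^2}\quad\text{in } L^2(\rho\,ds).$$
The function $u$ equal to $(-1)^nw_n$ on $I_n$ is $C^1$, with $u(s_n)=0$ and $u'(s_n)=(-1)^n$. Hence it is a smooth solution of $Lu=u$. It is square integrable by (6.1).

(iii) *The potential.* Put
$$\alpha_n=d_n^{-3},\qquad \varepsilon_n=d_n^7,\qquad V=\sum_{n\ge1}\frac{\alpha_n}{\varepsilon_n}\,\beta\Big(\frac{s-s_n}{\varepsilon_n}\Big),$$
and let $V=0$ for $r\le1$. On the support of the $n$-th term, $\rho=1$ and $|u|\le\varepsilon_n$. Thus $\|Vu\|^2\le C\sum\alpha_n^2\varepsilon_n=C\sum d_n$. So $(L^m+V)u=u+Vu$ is square integrable for every $m$.

For $y\in C_0^\infty(0,s_\infty)$ and $|s-s_n|\le\varepsilon_n/2$ we have
$$|y(s_n)|^2\le2|y(s)|^2+2\varepsilon_n\int_{|s'-s_n|\le\varepsilon_n/2}|y'|^2ds'.$$
Integrate this against the $n$-th term of $V$ and sum over $n$. Since $\alpha_n\varepsilon_n\le1$ and $y(s_0)=0$,
$$\sum_{n\ge0}\alpha_n|y(s_n)|^2\le2(Vy,y)+2(Ly,y). \tag{6.3}$$

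(iv) *The Jacobi form.* Green's formula on $I_n$ gives
$$\int_{I_n}z_n\,(y-Ly)\,\rho\,ds=y'(s_{n+1})+y'(s_n)-z_n'(s_n)\big(y(s_{n+1})-y(s_n)\big).$$
Put $Z_n=(-1)^ny'(s_n)$. By (6.2),
$$d_n^{-1}|Z_{n+1}-Z_n|^2\le C\int_{I_n}|y-Ly|^2\rho\,ds+Cd_n^{-3}\big(|y(s_n)|^2+|y(s_{n+1})|^2\big).$$
The sum of the left-hand sides is the form (2.2) with $p=1$, $e=1$ and $\Theta=|\xi_1-\xi_0|^2$.

For $m\ge2$ and $\lambda\ge0$, both $\lambda$ and $\lambda^2$ are at most $1+\lambda^m$. Applying the spectral theorem to $-\Delta$ and using (6.3), we obtain
$$\mathfrak j[Z]\le C\big(((L^m+V)y,y)+\|y\|^2\big).$$
Suppose that the minimal operator is selfadjoint. Lemma A.3, applied to $u$, gives $y_k\in C_0^\infty(0,s_\infty)$ for which the right-hand side is bounded and $Z_n(y_k)\to1$ for all $n\ge2$. Since $\sum d_n<\infty$, this contradicts Proposition 2.1(ii). ∎

## 7. Comparison with known results

### 7.1. The Euclidean case

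Without semiboundedness, the exponent $2m/(2m-1)$ in (1.2) cannot be increased, as the potentials $-|x|^\beta$ on the line show (see the survey [11]). These operators are unbounded below. A recent example with rapidly oscillating coefficients and index $m+1$ on the half-line appears in [12], where the additional square integrable solution likewise comes from a pair of imaginary characteristic roots.

Corollary 5.3 shows that semiboundedness raises the critical exponent to exactly $2m/(m-1)$. For $\Delta^2+V$ it moves from $4/3$ to $4$. For $m=1$ the integral in (1.4) always diverges, in agreement with Theorem 1.1.

Semibounded nonselfadjoint ordinary differential operators of higher order have been known for a long time. Examples are the squares of Sturm–Liouville expressions of Chaudhuri and Everitt [7] and the expression with positive coefficients of Kauffman [17]. They use unbounded coefficients at the derivatives, whereas in Theorem 5.2 only the potential varies.

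Nonselfadjointness produced by $\delta$-interactions with shrinking gaps goes back to Shubin Christ and Stolz [8]; see also [18]. Those operators are of second order and, by [1], cannot be semibounded. For another recent use of block Jacobi matrices in computing deficiency indices see [13].

### 7.2. Complete manifolds

On the manifold of Theorem 6.1, the operators $(-\Delta)^m$, $V$ and $-\Delta+V$ are nonnegative and essentially selfadjoint, while $(-\Delta)^m+V$ is not essentially selfadjoint for $m\ge2$. So the curvature assumptions in [20], [21] cannot be dropped, even for nonnegative potentials. A related effect was found by Veronelli [23], who constructed complete manifolds on which $C_0^\infty$ is not dense in the second-order Sobolev space. His result concerns the norm of the Hessian, while Theorem 6.1 involves only the Laplacian and a potential.

We do not determine the optimal curvature bound in Question B, nor the set of deficiency indices that semibounded operators (1.1) can have.

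## A. Appendix

**1. Localization in $\mathbb R^N$.** For real smooth $\chi$ and $u\in H^m_{\rm loc}$ put
$$R(\chi,u)=|\nabla^m(\chi u)|^2-\operatorname{Re}\langle\nabla^mu,\nabla^m(\chi^2u)\rangle .$$
Let $D$ be a partial derivative of order $m$ and $T=[D,\chi]$. The contribution of $D$ to $R$ equals $|Tu|^2-\operatorname{Re}\big(Du\cdot\overline{[T,\chi]u}\big)$. Hence
$$|R(\chi,u)|\le C\sum|\nabla^i\chi|\,|\nabla^j\chi|\,|\nabla^ku|\,|\nabla^lu|, \tag{A.1}$$
where the sum is over $1\le i,j\le m$ and $0\le k,l\le m$ with $i+j+k+l=2m$.

Let $\zeta\in C_0^\infty$ with $0\le\zeta\le1$. Put $a_0=\|u\|_{L^2(\operatorname{supp}\zeta)}$ and $a_j=\|\zeta^j\nabla^ju\|$. Integration by parts gives $a_j^2\le Ca_{j-1}(a_{j+1}+a_j)$ for $0<j<m$. By induction, $a_j\le\varepsilon a_m+C_\varepsilon a_0$ for $j<m$ and every $\varepsilon>0$.

Suppose that $|\nabla^i\chi|\le C\zeta^{m-i}$ for $1\le i\le m$, where $\zeta^0$ means the indicator of $\operatorname{supp}\zeta$. Then (A.1) and the Leibniz rule give
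$$\int|R(\chi,u)|\le\varepsilon a_m^2+C_\varepsilon a_0^2,\qquad\text{and}\qquad a_m\le2\|\nabla^m(\chi u)\|+Ca_0\ \text{ if }\chi\ge\zeta^m. \tag{A.2}$$

**Lemma A.1.** *Let $\Omega=\{r<|x|<r+h\}$ with $0<h\le1\le r$, and let $\Omega'$ be its middle third. Let $u\in H^m_{\rm loc}$ solve $(-\Delta)^mu+Wu=0$, where $W\in L^\infty_{\rm loc}$ and $W\ge-h^{-2m}$ on $\Omega$. Then*
$$\|\nabla^ju\|_{L^2(\Omega')}\le C(m,N)\,h^{-j}\|u\|_{L^2(\Omega)},\qquad j\le m .$$

*Proof.* By scaling we may take $h=1$. Choose a radial $\zeta\in C_0^\infty(\Omega)$ equal to $1$ on $\Omega'$, with derivatives bounded independently of $r$. Put $\chi=\zeta^m$. Testing the equation with $\chi^2u$ gives $\|\nabla^m(\chi u)\|^2\le a_0^2+\int R(\chi,u)$. By (A.2), $a_m\le Ca_0$. The bounds for $j<m$ follow. ∎

**Lemma A.2.** *If $\mathfrak h$ is semibounded on $C_0^\infty(\{|x|>r_0\})$, then it is semibounded on $C_0^\infty(\mathbb R^N)$.*

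*Proof.* Take $\zeta=1$ near $\{|x|\le r_0\}$. Put $\chi_0=\sin(\pi\zeta^m/2)\ge\zeta^m$ and $\chi_1=\cos(\pi\zeta^m/2)$. Then
$$\mathfrak h[u]=\mathfrak h[\chi_0u]+\mathfrak h[\chi_1u]-\int\big(R(\chi_0,u)+R(\chi_1,u)\big).$$
The first two terms together are at least $\|\nabla^m(\chi_0u)\|^2-C\|u\|^2$. The last term is absorbed by (A.2). ∎

**2. Radial approximation.** Let $\mathbb R^N$ carry a smooth complete rotationally symmetric metric, and let $V$ be smooth and radial.

**Lemma A.3.** *Let $0<r_0<r_1$. Let $u$ be a smooth radial function on $\{r>r_0\}$ such that $u$ and $((-\Delta)^m+V)u$ are square integrable near infinity. If $\mathbf H_V=\mathbf H_V^*$, then there are radial $u_k\in C_0^\infty(\{r>r_0\})$, bounded in the graph norm of $\mathbf H_V$, whose radial derivatives of orders $0,\dots,2m-1$ converge pointwise to those of $u$ for $r>r_1$.*

*Proof.* Let $\chi$ be a smooth radial function that vanishes near $\{r\le r_0\}$ and equals $1$ for $r\ge r_1$. Then $\chi u\in\operatorname{dom}\mathbf H_V^*=\operatorname{dom}\mathbf H_V$. So some $v_k\in C_0^\infty$ converge to $\chi u$ in the graph norm. After averaging over $O(N)$ we may assume that they are radial. Interior elliptic estimates give convergence in $H^{2m}_{\rm loc}$.

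The commutator $[\mathbf H_V,\chi]$ has order $2m-1$ and compactly supported coefficients. Hence $u_k=\chi v_k$ are bounded in the graph norm. Pointwise convergence follows from the one-dimensional Sobolev embedding. ∎
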